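\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand*\RR{\mathbb{R}}
\newcommand*\NN{\mathbb{N}}
\newcommand*\DD{\mathbb{D}}
\newcommand*\TT{\mathbb{T}}
\newcommand*\EE{\mathbb{E}}
\newcommand*\Hp{\mathscr{H}^p}
\newcommand*\al{\alpha}
\newcommand*\ka{\kappa}
\newcommand*\ve{\varepsilon}
\newcommand*\pp{\mathfrak{p}}

\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Hardy--Littlewood inequalities in $\mathscr{H}^p$]
{Sharp Hardy--Littlewood inequalities for Dirichlet series in $\mathscr{H}^p$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Hardy--Littlewood coefficient inequalities are proved, with the critical
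power of the logarithm, in the Hardy spaces $\Hp$ of Dirichlet series for all
$0<p<\infty$. Apart from $p=2$, only Hardy's case $p=1$ was known. It follows
that the fractional primitive of order $1/p$ of $\zeta(s+1/2)$ is a bounded
functional on $\Hp$, $0<p\leq 2$, exactly when $p\leq 1$. This settles a problem
of Bondarenko, Brevig, Saksman, and Seip. Moreover, for $p<2$ all admissible
weights depending on the largest prime factor are described. The main tool is a
dimension-free embedding theorem for Abel means of the moduli of Taylor
coefficients on the polydisc.
\end{abstract}

\maketitle
\footnotetext{
\emph{2020 Mathematics Subject Classification:} Primary: 30B50; Secondary: 30H10, 32A35, 42B30.\\
\emph{Key words and phrases:} Hardy's inequality, Hardy--Littlewood inequality,
Hardy spaces, Dirichlet series, Fej\'er--Riesz inequality.}

\section{Introduction}

A theorem of Hardy and Littlewood (see \cite{HL} and \cite[Chapter~6]{Duren})
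says that an analytic function $g(z)=\sum b_kz^k$ in the unit disc $\DD$ satisfies
\begin{equation}\label{eq:classical}
\sum_{k\geq 0}\frac{|b_k|^p}{(k+1)^{2-p}}\lesssim \Vert g\Vert^p_{H^p(\DD)},
\qquad 0<p\leq 2,
\end{equation}
and that the opposite inequality holds for $2\leq p<\infty$. The case $p=1$ is
Hardy's inequality. We study versions of \eqref{eq:classical} in the Hardy spaces
$\Hp$ of Dirichlet series $f(s)=\sum a_nn^{-s}$, introduced in \cite{HLS,Bayart}.
They have the form
\begin{equation}\label{eq:HL}
\sum_{n\geq 1}\frac{|a_n|^q\,d_{2/p}(n)^{1-q}}{n^{1-q/2}(\log 2n)^{E}}
\lesssim \Vert f\Vert_{\Hp}^q,
\end{equation}
where $d_\al(n)$ are the Dirichlet coefficients of $\zeta^\al$. The choice $q=p$
corresponds to \eqref{eq:classical}, and for $q=1$ the divisor function drops out.
The problem is to decide whether the critical exponent $E=(2-q)/p$ is admissible.
The classical proofs do not help, because $\Hp$ is a Hardy space in infinitely many
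variables. An estimate which loses a fixed factor in each variable is useless there,
and even weak factorization fails \cite{OCS}.

The case $q=2$, $E=0$ of \eqref{eq:HL} is due to Helson \cite{Helson} for $p=1$ and,
after partial results such as \cite{BHS}, to Kulikov \cite{Kulikov} for all $p<2$.
By H\"older's inequality it gives \eqref{eq:HL} for $q<2$ and $E>(2-q)/p$. The
critical exponent came up in the work of Brevig, Perfekt, Seip, Siskakis, and
Vukoti\'c \cite{BPSSV} on the multiplicative Hilbert matrix. They asked whether
\begin{equation}\label{eq:functional}
L_\beta f=a_1+\sum_{n\geq 2}\frac{a_n}{\sqrt n\,(\log n)^{\beta}}
\end{equation}
is bounded on $\mathscr H^1$ for $\beta=1$ (see also \cite[Problem~3.2]{SS}).
Bondarenko, Brevig, Saksman, and Seip \cite[Theorem~3.1]{BBSS} proved for $0<p\leq2$
that $L_\beta$ is bounded on $\Hp$ if $\beta>1/p$ and unbounded if $\beta<1/p$. They
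posed the case $\beta=1/p$ as an open problem. The expected answer is the one valid
in the disc, namely boundedness exactly for $p\leq1$.

The case $p=1$ was solved very recently. Perfekt \cite{Perfekt} proved a
Fej\'er--Riesz inequality in $\mathscr H^1$, and with it the boundedness of $L_1$.
Then Sun \cite{Sun} proved Hardy's inequality, that is, \eqref{eq:HL} with $p=q=E=1$.
Sun also showed that $\log n$ may be replaced by $\log P(n)$, where $P(n)$ is the
largest prime factor of $n$, and determined the admissible monotone functions of
$P(n)$, also for Beurling primes. As far as we know, the critical exponent has not
been reached for any $p\in(0,2)\setminus\{1\}$ and $q<2$.

In this paper we treat all $p$. For $0<p<2$ and $0<q\leq2$ we prove that
\eqref{eq:HL} holds with $E=(2-q)/p$ if and only if $q\geq p$, and that it never holds
with a smaller $E$. The case $q=1$ leads to the solution of the problem from
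\cite{BBSS}. For $2\leq q\leq p<\infty$ we prove the reverse inequality with the same
formula for $E$. For $p,q<2$ we also characterize the functions of $P(n)$ which can
replace the logarithmic factor. No monotonicity is assumed, so this is new even for
$p=q=1$. Finally, we obtain
\begin{equation}\label{eq:FR}
\int_{1/2}^{3/2}\Big(\sum_{n\geq1}|a_n|n^{-\sigma}\Big)^p\,d\sigma
\lesssim\Vert f\Vert_{\Hp}^p,\qquad 0<p<2,
\end{equation}
which for $p=1$ contains both Perfekt's inequality and Hardy's inequality.

We take the idea of working scale by scale from the method by which Plewa \cite{Plewa}, developing an idea of
Li, Yu, and Shi \cite{LYS}, reached the critical exponents for Hermite, Laguerre, and
Jacobi expansions in real $H^p$ spaces. There the weight is resolved into Abel factors,
and H\"older's inequality is applied at each radius separately. An $L^2$ estimate of
the kernels then shows that an atom is seen essentially only by the radii of its own
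scale, so the radii can be summed with no loss. Our scales are given by polyradii
$r=(r_1,\ldots,r_N)$, and they have to be summed without atoms. We represent the
Abel mean at $r$, raised to the power $p/2$, as the integral of $|f|^{p/2}$ against a
nonnegative kernel $K_r$ which depends on $f$, and we prove that
\begin{equation*}
\langle K_r,K_{r'}\rangle\leq e^{-\gamma|r-r'|^2}
\end{equation*}
with $\gamma>0$ independent of $N$ and $f$.

Several other ideas are borrowed. Treating one variable at a time goes back in this
setting to Bayart \cite{Bayart} and Helson \cite{Helson}, and multiplying Hellinger
integrals goes back to Kakutani \cite{Kakutani}. The $\ell^2$ distance between polyradii
serves as a measure of separation in \cite{Perfekt}. The closest earlier argument is
\cite[Lemma~2.6]{Sun}. Sun works with $|f|^{1/2}$ in $L^2$, passes from vector-valued to
scalar functions by selecting one component, and shows by contradiction that a near
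extremal function for a modified Helson inequality cannot have almost constant modulus.
We use the first two devices in Lemma~\ref{lm:vector}. In place of the third we prove
that the modulus of a near extremal function determines the radius, with a quadratic
error bound (Lemma~\ref{lm:radius}). This lets us compare two arbitrary polyradii,
coordinate by coordinate and with no loss in the constant.

The general result is Theorem~\ref{thm:general}, and its sharpness is the subject of
Proposition~\ref{prop:sharp}. Both are in Section~\ref{S:general}. In
Section~\ref{S:Dirichlet} we apply it to Dirichlet series with $p<2$, see Theorems
\ref{thm:weights}, \ref{thm:HL}, \ref{thm:functional}, and \ref{thm:FR}.
Section~\ref{S:reverse} deals with $p>2$, see Theorem~\ref{thm:reverse}.

\subsection*{Notation}
We put $\NN=\{0,1,\ldots\}$, and always $\al=2/p$. The normalized Haar measure on
$\TT^N$ is denoted by $m$, and $\Vert\cdot\Vert_p$ and $\langle\cdot,\cdot\rangle$ refer
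to it. All polynomials are analytic, and $|r|$ is the Euclidean length of $r\in\RR^N$.
The numbers $c_\al(k)$ are defined by $(1-z)^{-\al}=\sum_k c_\al(k)z^k$, and
$c_\al(\ka)=\prod_jc_\al(\ka_j)$ for $\ka\in\NN^N$. The letter $\pp$ is reserved for
primes, and $P(1)=1$. The constants implied by $\lesssim$ and $\simeq$ may depend on
the fixed parameters $p,q,\rho,E$, but never on the number of variables.

\section{Hardy's inequality on the polydisc}\label{S:general}

In the whole section $p\in(0,2)$ and $\rho\in(0,1)$ are fixed. Thus $\al>1$.

\subsection{Hardy spaces and Abel means}

The space $H^p(\TT^N)$ is the closure of the polynomials in $L^p(\TT^N)$. The Taylor
coefficients are continuous functionals on it. We rely on Kulikov's inequality
\cite[Section~5]{Kulikov}: for $g(z)=\sum b_kz^k\in H^p(\DD)$,
\begin{equation}\label{eq:Kulikov}
\Vert g\Vert_A^2:=\sum_{k\in\NN}\frac{|b_k|^2}{c_\al(k)}
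=\frac{\al-1}{\pi}\int_\DD|g(z)|^2(1-|z|^2)^{\al-2}\,dx\,dy\leq\Vert g\Vert_p^2.
\end{equation}

Each $r\in[0,1)^N$ defines a probability distribution on $\NN^N$,
\begin{equation*}
\mu_r(\ka)=c_\al(\ka)\,r^{2\ka}\prod_{j=1}^N(1-r_j^2)^\al .
\end{equation*}
For $f(z)=\sum a_\ka z^\ka$ and $0<q<2$ we consider the Abel means
\begin{equation}\label{eq:M}
M_{r,q}(f)=\bigg(\sum_{\ka\in\NN^N}
\Big(\frac{|a_\ka|^2}{c_\al(\ka)}\Big)^{q/2}\mu_r(\ka)^{1-q/2}\bigg)^{1/q}.
\end{equation}
This is the $L^q(\mu_r)$ quasi-norm of $|a_\ka|(c_\al(\ka)\mu_r(\ka))^{-1/2}$, so it is
nondecreasing in $q$. Note that
\begin{equation}\label{eq:M1}
M_{r,1}(f)=\prod_{j=1}^N(1-r_j^2)^{1/p}\sum_{\ka\in\NN^N}|a_\ka|r^\ka .
\end{equation}

\subsection{One-dimensional estimates}

We begin with an improvement of \eqref{eq:Kulikov} for functions which have a
contractive factor.

\begin{lm}\label{lm:factor}
There is $c_0=c_0(p)>0$ such that
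\begin{equation*}
\Vert Fh\Vert_A^2+c_0|F(0)|^2\big(1-|h(0)|^p\big)\leq\Vert F\Vert_p^2
\end{equation*}
for all $F\in H^p(\DD)$ and all analytic $h\colon\DD\to\overline{\DD}$.
\end{lm}
\begin{proof}
Put $\delta=1-|h(0)|^p$. Then $\delta\leq1-|h(0)|^2\leq2(1-|h(0)|)$. By the
Schwarz--Pick lemma,
\begin{equation*}
1-|h(z)|^2\geq1-|h(z)|\geq\frac{1-|z|}{1+|z|}\big(1-|h(0)|\big)\geq\frac\delta6,
\qquad |z|\leq\frac12.
\end{equation*}
We use the integral formula in \eqref{eq:Kulikov}, discard the region $|z|>1/2$, and
apply the subharmonicity of $|F|^2$. This gives
\begin{equation*}
\Vert F\Vert_A^2-\Vert Fh\Vert_A^2\geq\frac\delta6\,|F(0)|^2\big(1-(3/4)^{\al-1}\big).
\end{equation*}
It remains to apply \eqref{eq:Kulikov} to $F$.
\end{proof}

Let $\mathcal S=\{Z\in L^2(\TT):Z\geq0,\ \Vert Z\Vert_2=1\}$, with the metric of
$L^2(\TT)$. The next lemma is the core of the paper.

\begin{lm}\label{lm:radius}
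There is a Lipschitz function $\Lambda\colon\mathcal S\to[0,\rho]$, depending only on
$p$ and $\rho$, with the following property. If $g$ is a polynomial in one variable with
$\Vert g\Vert_p=1$ and $r\in[0,\rho]$, then $M_{r,1}(g)\leq1$ and
\begin{equation*}
\big|\Lambda(|g|^{p/2})-r\big|^2\lesssim1-M_{r,1}(g).
\end{equation*}
\end{lm}
\begin{proof}
Fix $\eta\in(0,1/2]$ such that $2^{\al+1}\eta^2\leq c_0(1-\rho^2)^\al$, and let
\begin{equation*}
\psi(y)=\Big(\frac{y^2-1}{2}-\log\max(y,\eta)\Big)^{1/2},\qquad y\geq0.
\end{equation*}
For $y>\eta$ we have $\psi(y)^2\geq(y-1)^2/2$. Hence
$|\psi'(y)|=|y-y^{-1}|/(2\psi(y))\leq1+\eta^{-1}$ for such $y\neq1$. For $y<\eta$ we have
$\psi(y)^2>y^2/2$, hence $|\psi'(y)|\leq1$. Thus $\psi$ is Lipschitz. So is the function
$t\mapsto(1-e^{-2t^2})^{1/2}$, $t\geq0$, whose derivative lies between $0$ and $\sqrt2$.
Therefore
\begin{equation*}
\Lambda(Z)=\min\Big(\rho,\big(1-e^{-2\Vert\psi(Z)\Vert_2^2}\big)^{1/2}\Big)
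\end{equation*}
is Lipschitz on $\mathcal S$.

Let $g(z)=\sum b_kz^k$ and $r$ be as in the statement. Put $Z=|g|^{p/2}$,
$D=1-M_{r,1}(g)$, and
\begin{equation*}
\phi(x)=\min\big(\rho,(1-x^p)^{1/2}\big),\qquad x\in[0,1].
\end{equation*}
We show that both $r$ and $\Lambda(Z)$ are close to $\phi(|b_0|)$.

With $e_k=|b_k|c_\al(k)^{-1/2}$, the Cauchy--Schwarz inequality and \eqref{eq:Kulikov} give
\begin{equation}\label{eq:CS}
1-D=\sum_{k\in\NN}e_k\,\mu_r(k)^{1/2}\leq\Vert g\Vert_A\leq1.
\end{equation}
Write $e_0=|b_0|=\cos\vartheta$ and $\mu_r(0)^{1/2}=(1-r^2)^{1/p}=\cos\vartheta'$, where
$\vartheta,\vartheta'\in[0,\pi/2]$. Applying the Cauchy--Schwarz inequality only to the
terms with $k\geq1$ we get
\begin{equation*}
1-D\leq\cos\vartheta\cos\vartheta'+\sin\vartheta\sin\vartheta'=\cos(\vartheta-\vartheta'),
\end{equation*}
so $|\vartheta-\vartheta'|^2\lesssim D$. The function $t\mapsto\phi(\cos t)$ is Lipschitz
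on $[0,\pi/2]$. Indeed, it is constant near $\pi/2$, and on $[0,\pi/2)$ the function
$1-\cos^pt$ equals $t^2$ times a smooth positive function. Since $\phi(\cos\vartheta')=r$,
we obtain
\begin{equation}\label{eq:step1}
\big|\phi(|b_0|)-r\big|^2\lesssim D.
\end{equation}

Next, let $F$ be the outer function with $|F|=\max(Z,\eta)^\al$ on $\TT$ and $F(0)>0$.
Because $\Vert Z\Vert_2=1$,
\begin{equation*}
F(0)^p=\exp\Big(2\int_\TT\log\max(Z,\eta)\,dm\Big)=e^{-2\Vert\psi(Z)\Vert_2^2}\leq1,
\end{equation*}
and so $\Lambda(Z)=\phi(F(0))$. The function $h=g/F$ is bounded and analytic, and $|h|\leq1$
on $\TT$, hence in $\DD$. In particular $|b_0|=|h(0)|F(0)\leq F(0)$. If
$F(0)^p\leq1-\rho^2$, then $\Lambda(Z)=\phi(|b_0|)=\rho$, and \eqref{eq:step1} ends the proof.

Assume then that $F(0)^2>(1-\rho^2)^\al$, and put $\delta=1-|h(0)|^p$. On $\TT$ we have
$|F|^p=Z^2+\eta^2(1-|h|^p)$, as one checks separately where $Z<\eta$ and where $Z\geq\eta$.
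Since $\int|h|^p\,dm\geq|h(0)|^p$, it follows that
\begin{equation*}
\Vert F\Vert_p^2\leq(1+\eta^2\delta)^\al\leq1+2^\al\eta^2\delta.
\end{equation*}
By \eqref{eq:CS} we also have $\Vert g\Vert_A^2\geq1-2D$. Now Lemma~\ref{lm:factor} yields
\begin{equation*}
1-2D+c_0(1-\rho^2)^\al\delta\leq1+2^\al\eta^2\delta,
\end{equation*}
and the choice of $\eta$ gives $\delta\lesssim D$. Consequently,
\begin{equation*}
\big|\Lambda(Z)-\phi(|b_0|)\big|^2\leq F(0)^p-|b_0|^p=F(0)^p\delta\lesssim D.
\end{equation*}
Together with \eqref{eq:step1} this proves the lemma.
\end{proof}

To iterate this estimate we need a vector-valued version. For a finite family $G=(g_i)$ of
polynomials in one variable we put
\begin{equation*}
|G|=\Big(\sum_i|g_i|^q\Big)^{1/q},\qquad M_{r,q}(G)=\Big(\sum_iM_{r,q}(g_i)^q\Big)^{1/q},
\end{equation*}
and we define a nonnegative function on $\TT$ by
\begin{equation*}
k_{G,r}=\frac{M_{r,q}(G)^{p/2}\,|G|^{p/2}}{\int_\TT|G|^p\,dm}.
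\end{equation*}
If all $g_i$ vanish identically, then we set $k_{G,r}=0$. In either case
\begin{equation}\label{eq:repr1}
\int_\TT|G|^{p/2}k_{G,r}\,dm=M_{r,q}(G)^{p/2}.
\end{equation}

\begin{lm}\label{lm:vector}
Let $\max(1,p)<q<2$. There is $\gamma=\gamma(p,q,\rho)>0$ such that
\begin{equation*}
\int_\TT k_{G,r}\,k_{G',r'}\,dm\leq e^{-\gamma(r-r')^2}
\end{equation*}
for all finite families $G,G'$ of polynomials and all $r,r'\in[0,\rho]$.
\end{lm}
\begin{proof}
We may assume that both families are nonzero, and we discard their zero members.
Multiplying $G$ by a positive constant does not change $k_{G,r}$. So we may also assume
that $Y=|G|^{p/2}$ belongs to $\mathcal S$. Then $k_{G,r}=tY$ with $t=M_{r,q}(G)^{p/2}$.
We claim that
\begin{equation}\label{eq:claim}
t\leq1\qquad\text{and}\qquad|\Lambda(Y)-r|^2\lesssim1-t.
\end{equation}

Let $\tau=\al q-2>0$. Since $\sum_i|g_i|^q=Y^{2+\tau}$, we have
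$\sum_i\int|g_i|^qY^{-\tau}dm=1$. Hence for at least one index $i$,
\begin{equation*}
M_{r,q}(g_i)^q\geq M_{r,q}(G)^q\int_\TT|g_i|^qY^{-\tau}\,dm.
\end{equation*}
By homogeneity the same is true for $g=g_i/\Vert g_i\Vert_p$. Put $Z=|g|^{p/2}\in\mathcal S$.
Jensen's inequality for the probability measure $Z^2dm$ gives
\begin{equation*}
\int_\TT|g|^qY^{-\tau}\,dm=\int_\TT(Y/Z)^{-\tau}Z^2\,dm\geq\langle Y,Z\rangle^{-\tau}.
\end{equation*}
With $e_k$ as in the previous proof, H\"older's inequality and \eqref{eq:Kulikov} give
\begin{equation*}
M_{r,q}(g)^q=\sum_{k\in\NN}\big(e_k\mu_r(k)^{1/2}\big)^{2-q}(e_k^2)^{q-1}\leq M_{r,1}(g)^{2-q}.
\end{equation*}
The last three inequalities combine to
\begin{equation*}
t^{\al q}\leq M_{r,1}(g)^{2-q}\,\langle Y,Z\rangle^{\tau}.
\end{equation*}
Both factors on the right lie in $[0,1]$. Thus $t\leq1$, and each factor is at least
$t^{\al q}$. By Bernoulli's inequality,
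\begin{equation*}
1-M_{r,1}(g)\lesssim1-t,\qquad\Vert Y-Z\Vert_2^2=2-2\langle Y,Z\rangle\lesssim1-t.
\end{equation*}
Now \eqref{eq:claim} follows from Lemma~\ref{lm:radius}.

In the same way $k_{G',r'}=t'Y'$. Using \eqref{eq:claim} twice and the Lipschitz property
of $\Lambda$ we get
\begin{equation*}
(r-r')^2\lesssim(1-t)+(1-t')+\big(1-\langle Y,Y'\rangle\big)
\leq3\big(1-tt'\langle Y,Y'\rangle\big).
\end{equation*}
Hence $tt'\langle Y,Y'\rangle\leq1-\gamma(r-r')^2\leq e^{-\gamma(r-r')^2}$ for a suitable
$\gamma>0$.
\end{proof}

\subsection{Main theorem}

The following kernel estimate does the work which condition (C) and the atoms do in
\cite{Plewa}.

\begin{prop}\label{prop:kernels}
Let $q$ and $\gamma$ be as in Lemma~\ref{lm:vector}, and let $f$ be a polynomial in $N$
variables. There are measurable functions $K_r\geq0$ on $\TT^N$, $r\in[0,\rho]^N$, such that
\begin{equation*}
\big\langle|f|^{p/2},K_r\big\rangle=M_{r,q}(f)^{p/2}\qquad\text{and}\qquad
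\langle K_r,K_{r'}\rangle\leq e^{-\gamma|r-r'|^2}
\end{equation*}
for all $r,r'\in[0,\rho]^N$.
\end{prop}
\begin{proof}
Fix $r$. For $0\leq j\leq N$ expand $f$ in the last $N-j$ variables,
\begin{equation*}
f(z)=\sum_{\ka=(\ka_{j+1},\ldots,\ka_N)}f_{j,\ka}(z_1,\ldots,z_j)\,
z_{j+1}^{\ka_{j+1}}\cdots z_N^{\ka_N},
\end{equation*}
and put
\begin{equation*}
g_{j,\ka}=\mu_{(r_{j+1},\ldots,r_N)}(\ka)^{\frac1q-\frac12}\,c_\al(\ka)^{-\frac12}f_{j,\ka},
\qquad U_j=\Big(\sum_\ka|g_{j,\ka}|^q\Big)^{1/q}.
\end{equation*}
Then $U_j$ is a continuous function of $z_1,\ldots,z_j$, and we have $U_N=|f|$ and
$U_0=M_{r,q}(f)$.

Let $j\geq1$, freeze $z_1,\ldots,z_{j-1}$, and regard $G=(g_{j,\ka})_\ka$ as a finite family
of polynomials in $z_j$. Then $|G|=U_j$. Since $\mu_r$ and $c_\al$ are products over the
coordinates, $M_{r_j,q}(G)=U_{j-1}$. Define
\begin{equation*}
k_j^r(z_1,\ldots,z_j)=k_{G,r_j}(z_j)=\frac{U_{j-1}^{p/2}\,U_j^{p/2}}{\int_\TT U_j^p\,dm(z_j)},
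\end{equation*}
with the value $0$ where the denominator vanishes. By \eqref{eq:repr1} and
Lemma~\ref{lm:vector}, for all $z_1,\ldots,z_{j-1}$ we have
\begin{equation*}
\int_\TT U_j^{p/2}k_j^r\,dm(z_j)=U_{j-1}^{p/2},\qquad
\int_\TT k_j^r\,k_j^{r'}\,dm(z_j)\leq e^{-\gamma(r_j-r_j')^2}.
\end{equation*}
Set $K_r=k_1^r\cdots k_N^r$. The factors $k_1^r,\ldots,k_{j-1}^r$ do not depend on $z_j$.
So both assertions follow by integrating in the order $z_N,z_{N-1},\ldots,z_1$.
\end{proof}

\begin{thm}\label{thm:general}
Let $p,q\in(0,2)$ and $\rho\in(0,1)$. There is $\gamma=\gamma(p,q,\rho)>0$ such that for
every $N$, every finite family of points $r^i\in[0,\rho]^N$, and all numbers $\nu_i\geq0$,
\begin{equation}\label{eq:general}
\sum_i\nu_i\,M_{r^i,q}(f)^p\leq
\Big(\max_i\sum_l\nu_l\,e^{-\gamma|r^i-r^l|^2}\Big)\Vert f\Vert_p^p,\qquad f\in H^p(\TT^N).
\end{equation}
\end{thm}
\begin{proof}
Since $M_{r,q}$ is nondecreasing in $q$, we may assume that $q>\max(1,p)$. By Fatou's lemma
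we may assume that $f$ is a polynomial. Let $\xi_i=M_{r^i,q}(f)^{p/2}$ and
$X=\sum_i\nu_i\xi_i^2$, and let $Q$ be the maximum in \eqref{eq:general}. By
Proposition~\ref{prop:kernels} and the inequality $2\xi_i\xi_l\leq\xi_i^2+\xi_l^2$,
\begin{align*}
X^2=\Big\langle|f|^{p/2},\sum_i\nu_i\xi_iK_{r^i}\Big\rangle^2
&\leq\Vert f\Vert_p^p\sum_{i,l}\nu_i\nu_l\,\xi_i\xi_l\,e^{-\gamma|r^i-r^l|^2}
\leq\Vert f\Vert_p^p\,QX.
\end{align*}
This is \eqref{eq:general}.
\end{proof}

\begin{rem}
The points $r^i$ need not be ordered in any way. For instance, choose one point in each
nonempty shell $\Omega_k=\{r\in[0,\rho]^N:k\leq|r|<k+1\}$. Points of $\Omega_k$ and
$\Omega_l$ are at distance at least $|k-l|-1$, and therefore
\begin{equation*}
\sum_{k}\ \sup_{r\in\Omega_k}\ \prod_{j=1}^N(1-r_j^2)\Big(\sum_\ka|a_\ka|r^\ka\Big)^p
\lesssim\Vert f\Vert_p^p
\end{equation*}
uniformly in $N$. This should be compared with the estimate
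$\prod_j(1-r_j^2)\,|f(r)|^p\leq\Vert f\Vert_p^p$ of Cole and Gamelin \cite{CG}, which
concerns a single point.
\end{rem}

\subsection{Sharpness}

We test \eqref{eq:general} on the extremal functions for the Cole--Gamelin estimate,
\begin{equation*}
\Phi_r(z)=\prod_{j=1}^N\frac{(1-r_j^2)^{1/p}}{(1-r_jz_j)^{\al}},\qquad r\in[0,1)^N.
\end{equation*}
Here $|\Phi_r|^p$ is the Poisson kernel, so $\Vert\Phi_r\Vert_p=1$. It turns out that for
$q\geq1$ only the value of $\gamma$ in \eqref{eq:general} is open to improvement.

\begin{prop}\label{prop:sharp}
Let $1\leq q<2$, and let $r^i$ and $\nu_i$ be as in Theorem~\ref{thm:general}. If
$\sum_l\nu_lM_{r^l,q}(f)^p\leq C\Vert f\Vert_p^p$ for all $f\in H^p(\TT^N)$, then
\begin{equation*}
C\geq\max_i\sum_l\nu_l\exp\Big(-\frac{|r^i-r^l|^2}{(1-\rho^2)^2}\Big).
\end{equation*}
\end{prop}
\begin{proof}
For $r,r'\in[0,\rho]^N$, formula \eqref{eq:M1} gives
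\begin{align*}
M_{r,1}(\Phi_{r'})^p&=\prod_{j=1}^N\frac{(1-r_j^2)(1-r_j'^2)}{(1-r_jr_j')^2}
=\prod_{j=1}^N\Big(1+\frac{(r_j-r_j')^2}{(1-r_j^2)(1-r_j'^2)}\Big)^{-1}\\
&\geq\exp\Big(-\frac{|r-r'|^2}{(1-\rho^2)^2}\Big).
\end{align*}
Since $M_{r,q}\geq M_{r,1}$, it suffices to take $f=\Phi_{r^i}$.
\end{proof}

In the next section we add up test functions living on different scales. For this we need
the one-dimensional bound
\begin{equation}\label{eq:Hellinger}
\int_\TT|\Phi_r|^{p/2}\,dm=(1-r^2)^{1/2}\sum_{k\in\NN}c_{1/2}(k)^2r^{2k}\leq(1-r^2)^{1/4},
\qquad 0\leq r<1.
\end{equation}
The equality is Parseval's identity for $(1-rz)^{-1/2}$. The inequality holds because
$(j+\frac12)^2\leq(j+\frac14)(j+1)$ for $j\in\NN$, whence $c_{1/2}(k)^2\leq c_{1/4}(k)$.

\section{Dirichlet series}\label{S:Dirichlet}

For $0<p<\infty$ the space $\Hp$ is the completion of the Dirichlet polynomials with respect to
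\begin{equation*}
\Vert f\Vert_{\Hp}=\lim_{R\to\infty}\Big(\frac1{2R}\int_{-R}^R|f(it)|^p\,dt\Big)^{1/p}.
\end{equation*}
Let $\ka(n)$ be the multi-index of exponents in the prime factorization of $n$. We identify
a Dirichlet polynomial $\sum a_nn^{-s}$ with the polynomial $\sum a_nz^{\ka(n)}$, whose
variables $z_\pp$ are indexed by the primes. Then $\Vert f\Vert_{\Hp}=\Vert f\Vert_p$, see
\cite{Bayart} and \cite[Section~2]{BBSS}. Moreover, $d_\al(n)=c_\al(\ka(n))$. The iterated
form of \eqref{eq:Kulikov} reads (see \cite[Section~5]{Kulikov})
\begin{equation}\label{eq:HK}
\sum_{n\geq1}\frac{|a_n|^2}{d_\al(n)}\leq\Vert f\Vert_{\Hp}^2,\qquad 0<p\leq2.
\end{equation}
We abbreviate the arithmetic factor in \eqref{eq:HL} to $v_q(n)=d_\al(n)^{1-q}n^{q/2-1}$,
so that
\begin{equation}\label{eq:v}
|a_n|^qv_q(n)=\Big(\frac{|a_n|^2}{d_\al(n)}\Big)^{q/2}\Big(\frac{d_\al(n)}{n}\Big)^{1-q/2}.
\end{equation}

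\subsection{Euler products}

Let $x_0=1$ and $x_T=\exp(2^T)$ for integers $T\geq1$. Let $I_T$ be the set of primes in
$(x_{T-1},x_T]$, and let $\Pi_T=\prod_{\pp\leq x_T}(1-1/\pp)^{-1}$. Each $I_T$ is nonempty,
and $2^T/3\leq\log\pp\leq2^T$ for $\pp\in I_T$. Mertens' theorems \cite[Chapter~22]{HW} give
\begin{equation}\label{eq:Mertens}
\Pi_T\simeq2^T,\qquad\sum_{\pp\in I_T}\frac1\pp\simeq1,\qquad
\sum_{\pp\leq x_T}\frac{\log\pp}{\pp-1}\lesssim2^T.
\end{equation}

For any $p>0$, the function $\Phi_r$ with $r_\pp=\pp^{-1/2}$, $\pp\leq x_T$, is the Euler product
\begin{equation*}
\mathcal E_T(s)=\Pi_T^{-1/p}\prod_{\pp\leq x_T}\big(1-\pp^{-1/2-s}\big)^{-\al}
=\Pi_T^{-1/p}\sum_{P(n)\leq x_T}\frac{d_\al(n)}{\sqrt n}\,n^{-s}.
\end{equation*}
Its coefficients are nonnegative and summable, and $\Vert\mathcal E_T\Vert_{\Hp}=1$. The
corresponding probability distribution is $\pi_T(n)=\Pi_T^{-\al}d_\al(n)/n$, where
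$P(n)\leq x_T$. Under it the exponent of $\pp$ in $n$ has mean $\al/(\pp-1)$. Hence
\begin{equation}\label{eq:mean}
\sum_{P(n)\leq x_T}\pi_T(n)\log n\leq C_12^T,\qquad T\in\NN,
\end{equation}
with $C_1=C_1(p)$.

\begin{lm}\label{lm:test}
Let $0<p<2$. Suppose that $u_\pp\geq0$ and $\sum_{\pp\in I_T}u_\pp=1$ for every $T\geq1$, and put
\begin{equation*}
f_T(s)=\mathcal E_{T-1}(s)\sum_{\pp\in I_T}u_\pp^{1/2}\pp^{-s}.
\end{equation*}
Then $\Vert\sum_T\lambda_Tf_T\Vert_{\Hp}^p\lesssim\sum_T\lambda_T^p$ for all finitely supported
sequences $\lambda_T\geq0$.
\end{lm}
\begin{proof}
The function $f_T$ is a product of $T$ factors, and the $R$-th of them depends only on the
variables indexed by $I_R$. Each factor has $L^p$ quasi-norm at most $1$; for the last one
this holds because its $L^2$ norm is $1$. Let $S<T$. The integral of $|f_Sf_T|^{p/2}$ is a
product of integrals over the blocks $I_1,\ldots,I_T$. By the Cauchy--Schwarz inequality, the
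blocks with $R\leq S$ or $R=T$ contribute at most $1$. To the others we apply
\eqref{eq:Hellinger}. Thus
\begin{equation*}
\big\langle|f_S|^{p/2},|f_T|^{p/2}\big\rangle\leq(\Pi_S/\Pi_{T-1})^{1/4}\lesssim2^{-(T-S)/4}.
\end{equation*}
For $S=T$ the left-hand side is at most $1$. Since $p/2<1$, we conclude that
\begin{align*}
\Big\Vert\sum_T\lambda_Tf_T\Big\Vert_p^p
&\leq\Big\Vert\sum_T\lambda_T^{p/2}|f_T|^{p/2}\Big\Vert_2^2
\lesssim\sum_{S,T}(\lambda_S\lambda_T)^{p/2}2^{-|T-S|/4}\lesssim\sum_T\lambda_T^p.\qedhere
\end{align*}
\end{proof}

\subsection{Hardy--Littlewood inequality}

We first describe all admissible weights which depend on $P(n)$. Given $p,q\in(0,2)$ and a
function $w\geq0$ on the primes, let
\begin{equation*}
W_T=2^{T(2-q)/p}\Big(\sum_{\pp\in I_T}\frac{w(\pp)^{2/(2-q)}}{\pp}\Big)^{(2-q)/2},\qquad T\geq1.
\end{equation*}
We also put $C_2=6C_1+1$, where $C_1$ is the constant in \eqref{eq:mean}.

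\begin{thm}\label{thm:weights}
Let $p,q\in(0,2)$, and let $w\geq0$ be any function on the primes. The following are equivalent.
\begin{enumerate}
\item[(i)] There is $C$ such that
\begin{equation}\label{eq:weights}
\sum_{n\geq2}|a_n|^qv_q(n)\,w(P(n))\leq C\Vert f\Vert_{\Hp}^q,\qquad f\in\Hp.
\end{equation}
\item[(ii)] There is $C$ such that \eqref{eq:weights}, with the sum restricted to
$n\leq P(n)^{C_2}$, holds for all Dirichlet polynomials with nonnegative coefficients.
\item[(iii)] The sequence $(W_T)$ belongs to $\ell^\infty$ if $q\geq p$, and to
$\ell^{p/(p-q)}$ if $q<p$.
\end{enumerate}
\end{thm}
\begin{proof}
Put $\theta=1-q/2$, so that $\al\theta=(2-q)/p$. Choose $u_\pp\geq0$ with
$\sum_{\pp\in I_T}u_\pp=1$, proportional to $w(\pp)^{1/\theta}/\pp$ on each block with $W_T>0$.
Then $w(\pp)=W_T(2^{-\al T}\pp u_\pp)^\theta$ for all $\pp\in I_T$. By \eqref{eq:v}, the term
of \eqref{eq:weights} with $P(n)=\pp\in I_T$ equals
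\begin{equation}\label{eq:term}
W_T\Big(\frac{|a_n|^2}{d_\al(n)}\Big)^{q/2}
\Big(2^{-\al T}\,\frac{d_\al(n)}{n}\,\pp u_\pp\Big)^{\theta}.
\end{equation}

Assume (iii). By Fatou's lemma it is enough to prove \eqref{eq:weights} for a Dirichlet
polynomial $f$, with $C$ independent of $f$. Choose $T_0$ such that $f$ involves only the
primes $\pp\leq x_{T_0}$; these will index the variables. For $1\leq T\leq T_0$ define
$r^T$ by
\begin{equation*}
(r^T_\pp)^2=\begin{cases}
1/\pp,&\pp\leq x_{T-1},\\
1/\pp+u_\pp/4,&\pp\in I_T,\\
0,&\pp>x_T.
\end{cases}
\end{equation*}
All coordinates are at most $\rho=\sqrt3/2$, and \eqref{eq:Mertens} gives
$\prod_\pp(1-(r_\pp^T)^2)\simeq2^{-T}$. If $P(n)=\pp\in I_T$, then
$(r^T)^{2\ka(n)}\geq(n/\pp)^{-1}u_\pp/4$. Therefore
\begin{equation*}
\mu_{r^T}(\ka(n))\gtrsim2^{-\al T}\,\frac{d_\al(n)}{n}\,\pp u_\pp .
\end{equation*}
Comparing \eqref{eq:term} with \eqref{eq:M}, we see that the left-hand side of
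\eqref{eq:weights} is at most a constant times $\sum_TW_TM_{r^T,q}(f)^q$. For $S<T$ we have
\begin{equation*}
|r^S-r^T|^2\geq\sum_{x_S<\pp\leq x_T}\frac1\pp\gtrsim T-S.
\end{equation*}
So Theorem~\ref{thm:general} with $\nu_T=1$ yields
$\sum_TM_{r^T,q}(f)^p\lesssim\Vert f\Vert_{\Hp}^p$, uniformly in $T_0$. Now (i) follows from
the inclusion $\ell^p\subset\ell^q$ if $q\geq p$, and from H\"older's inequality if $q<p$.

Clearly (i) implies (ii). Assume (ii), and let $f=\sum_T\lambda_Tf_T$ be as in
Lemma~\ref{lm:test}. Its coefficients are nonnegative and summable, so the inequality in (ii)
passes from the partial sums of $f$ to $f$. Consider $n=n'\pp$ with $P(n')\leq x_{T-1}$ and
$\pp\in I_T$. Only $f_T$ contributes to $a_n$, and $d_\al(n)=\al d_\al(n')$. Hence
\begin{equation*}
\frac{|a_n|^2}{d_\al(n)}=\frac{\lambda_T^2}{\al}\,\pi_{T-1}(n')u_\pp,\qquad
2^{-\al T}\,\frac{d_\al(n)}{n}\,\pp u_\pp\simeq\pi_{T-1}(n')u_\pp .
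\end{equation*}
Thus \eqref{eq:term} is comparable with $W_T\lambda_T^q\,\pi_{T-1}(n')u_\pp$. By
\eqref{eq:mean} and Markov's inequality, the integers $n'$ with $\log n'\leq2C_12^T$ carry at
least half of the mass of $\pi_{T-1}$. For them $n\leq\pp^{C_2}$, because $\log\pp\geq2^T/3$.
Summing over these $n'$, over $\pp$, and over $T$, and using Lemma~\ref{lm:test}, we obtain
\begin{equation*}
\sum_TW_T\lambda_T^q\lesssim C\Big(\sum_T\lambda_T^p\Big)^{q/p}.
\end{equation*}
Taking a single nonzero $\lambda_T$ shows that $(W_T)$ is bounded. If $q<p$, then the duality
between $\ell^{p/q}$ and $\ell^{p/(p-q)}$ gives $(W_T)\in\ell^{p/(p-q)}$.
\end{proof}

\begin{rem}
For $p=q=1$ the theorem says that $\sum_{n\geq2}|a_n|n^{-1/2}w(P(n))$ is bounded by a multiple
of $\Vert f\Vert_{\mathscr H^1}$ if and only if
\begin{equation*}
\sup_{x\geq2}\ (\log x)^2\sum_{x<\pp\leq x^2}\frac{w(\pp)^2}{\pp}<\infty.
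\end{equation*}
For weights of this form it is a counterpart of C.~Fefferman's description of the multipliers
from $H^1(\DD)$ to $\ell^1$, see \cite{SledSt}. It allows $w(\pp)=1/\log\pp$, which is Sun's
weight. It also allows $w(\pp)$ to be as large as $\sqrt\pp/\log\pp$ at one prime in each block.
\end{rem}

We can now determine all admissible exponents in \eqref{eq:HL}.

\begin{thm}\label{thm:HL}
Let $0<p<2$ and $p\leq q\leq2$. Then
\begin{equation*}
\sum_{n\geq1}\frac{|a_n|^q\,d_{2/p}(n)^{1-q}}{n^{1-q/2}(\log2n)^{E}}
\lesssim\Vert f\Vert_{\Hp}^q,\qquad f\in\Hp,
\end{equation*}
where $E=(2-q)/p$, and the inequality fails for every smaller $E$. If $0<q<p$, then it holds
exactly when $E>(2-q)/p$.
\end{thm}
\begin{proof}
For $q=2$ the inequality is \eqref{eq:HK}, and the functions $\pp^{-s}$ exclude $E<0$. Let
$q<2$, $E\in\RR$, and $w(\pp)=(\log\pp)^{-E}$. By \eqref{eq:Mertens},
\begin{equation}\label{eq:W}
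W_T\simeq2^{T((2-q)/p-E)}.
\end{equation}
So condition (iii) of Theorem~\ref{thm:weights} means that $E\geq(2-q)/p$ if $q\geq p$, and
that $E>(2-q)/p$ if $q<p$. If it holds, then $E>0$ and $(\log2n)^{-E}\leq w(P(n))$ for
$n\geq2$. The claimed inequality then follows from (i) and the bound
$|a_1|\leq\Vert f\Vert_{\Hp}$. Conversely, $(\log2n)^{-E}\simeq w(P(n))$ for
$2\leq n\leq P(n)^{C_2}$. Hence the claimed inequality implies (ii), and so (iii).
\end{proof}

\subsection{Fractional primitives of the zeta function}

The next result answers the question from \cite[Section~3]{BBSS} about the functionals
\eqref{eq:functional}. The case $p=1$ is due to Perfekt and Sun.

\begin{thm}\label{thm:functional}
Let $0<p\leq2$. The functional $L_{1/p}$, defined on Dirichlet polynomials, is bounded on
$\Hp$ if and only if $p\leq1$. In that case
\begin{equation*}
|a_1|+\sum_{n\geq2}\frac{|a_n|}{\sqrt n\,(\log n)^{1/p}}\lesssim\Vert f\Vert_{\Hp},
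\qquad f\in\Hp.
\end{equation*}
\end{thm}
\begin{proof}
For $p\leq1$ apply Theorem~\ref{thm:HL} with $q=1$. Let $1<p<2$ and suppose that $L_{1/p}$ is
bounded. Then condition (ii) of Theorem~\ref{thm:weights} holds with $q=1$ and
$w(\pp)=(\log\pp)^{-1/p}$. But $W_T\simeq1$ by \eqref{eq:W}, which contradicts (iii). For
$p=2$ the functional is unbounded because $\sum(n\log n)^{-1}$ diverges.
\end{proof}

\subsection{Fej\'er--Riesz inequality}

This time we use polyradii which differ in every coordinate.

\begin{thm}\label{thm:FR}
Inequality \eqref{eq:FR} holds for all $0<p<2$ and $f\in\Hp$.
\end{thm}
\begin{proof}
Again we may assume that $f$ is a Dirichlet polynomial. Take any $T_0$ such that $f$ involves
only the primes $\pp\leq x_{T_0}$. For these primes and $1\leq T\leq T_0$ put
$r^T_\pp=\pp^{-\sigma_T}$, where $\sigma_T=1/2+2^{-T}$.

Let $S<T$ and $x_S<\pp\leq x_T$. The numbers $y=2^{-T}\log\pp$ and $y'=2^{-S}\log\pp$ satisfy
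$y\leq1$ and $y'-y\geq y'/2\geq1/2$. Hence
\begin{equation*}
r^T_\pp-r^S_\pp=\pp^{-1/2}\big(e^{-y}-e^{-y'}\big)\geq\pp^{-1/2}e^{-1}\big(1-e^{-1/2}\big),
\end{equation*}
and \eqref{eq:Mertens} gives $|r^S-r^T|^2\gtrsim T-S$. Moreover,
$\prod_\pp(1-(r_\pp^T)^2)\geq\zeta(2\sigma_T)^{-1}\gtrsim2^{-T}$. The integrand in
\eqref{eq:FR} is nonincreasing. So \eqref{eq:M1} and Theorem~\ref{thm:general} with
$\rho=2^{-1/2}$ give
\begin{align*}
\int_{\sigma_{T_0}}^{3/2}\Big(\sum_n|a_n|n^{-\sigma}\Big)^pd\sigma
&\leq\sum_{T=1}^{T_0}2^{-T}\Big(\sum_n|a_n|n^{-\sigma_T}\Big)^p\\
&\lesssim\sum_{T=1}^{T_0}M_{r^T,1}(f)^p\lesssim\Vert f\Vert_{\Hp}^p.
\end{align*}
Now let $T_0\to\infty$.
\end{proof}

\section{The reverse inequality}\label{S:reverse}

In this section $2<p<\infty$, so that $0<\al<1$ and $0<d_\al(n)\leq1$. In the disc the reverse
of \eqref{eq:classical} follows by duality. This argument is not available here, since the dual
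of $\Hp$ is not $\mathscr H^{p/(p-1)}$ (see \cite[Section~3]{BBSS}). We again apply H\"older's
inequality on each scale, and then show that distant scales interact weakly.

The role of \eqref{eq:Kulikov} is taken by the inequality
$\Vert g\Vert_p^2\leq\sum_k|b_k|^2/c_\al(k)$, valid for $p>2$ and polynomials
$g(z)=\sum b_kz^k$; see Llinares \cite{Llinares} and \cite[Theorem~1.3]{BKSZ}. Applied in the
last variable to $f=\sum_kg_k(z_1,\ldots,z_{N-1})z_N^k$, it gives
\begin{equation*}
\Vert f\Vert_p^2\leq\Big\Vert\sum_k\frac{|g_k|^2}{c_\al(k)}\Big\Vert_{p/2}
\leq\sum_k\frac{\Vert g_k\Vert_p^2}{c_\al(k)}.
\end{equation*}
By induction, every Dirichlet polynomial satisfies
\begin{equation}\label{eq:Llinares}
\Vert f\Vert_{\Hp}^2\leq\sum_{n\geq1}\frac{|a_n|^2}{d_\al(n)}.
\end{equation}

For a Dirichlet polynomial $f$ and $T\geq1$ let
\begin{equation*}
\Delta_T=\sum_{P(n)\in I_T}a_nz^{\ka(n)},\qquad
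B_T=2^{T(q-2)/p}\sum_{P(n)\in I_T}|a_n|^qv_q(n).
\end{equation*}
We write $\EE_S$ for integration in the variables $z_\pp$ with $\pp>x_S$.

\begin{lm}\label{lm:conditional}
Let $q>2$. There is $\ve=\ve(p,q)>0$ such that
\begin{equation*}
\big\Vert\EE_S|\Delta_T|^2\big\Vert_{p/2}\lesssim2^{-\ve(T-S)}B_T^{2/q},\qquad1\leq S\leq T.
\end{equation*}
\end{lm}
\begin{proof}
Write each $n$ with $P(n)\in I_T$ as $n'n''$, where the prime factors of $n'$ are at most $x_S$
and those of $n''$ lie in $(x_S,x_T]$. We use Parseval's identity in the variables $z_\pp$ with
$\pp>x_S$, then the triangle inequality in $L^{p/2}$, and then \eqref{eq:Llinares} in the
remaining variables. In view of \eqref{eq:v} this gives
\begin{align*}
\big\Vert\EE_S|\Delta_T|^2\big\Vert_{p/2}&\leq\sum_{P(n)\in I_T}\frac{|a_n|^2}{d_\al(n')}\\
&=\sum_{P(n)\in I_T}\big(|a_n|^qv_q(n)\big)^{2/q}\Big(\frac{d_\al(n)}n\Big)^{1-2/q}d_\al(n'').
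\end{align*}
We have $d_\al(n'')\leq d_\al(n'')^{1-2/q}$. So by H\"older's inequality the last sum is at most
\begin{equation*}
\big(2^{-T(q-2)/p}B_T\big)^{2/q}
\Big(\sum_{n'}\frac{d_\al(n')}{n'}\sum_{n''}\frac{d_\al(n'')^2}{n''}\Big)^{1-2/q}.
\end{equation*}
The sum over $n'$ equals $\Pi_S^\al\simeq2^{\al S}$. The sum over $n''$ is a product of the
factors $1+\al^2/\pp+O(\pp^{-2})$ over $x_S<\pp\leq x_T$, hence it is $\lesssim2^{\al^2(T-S)}$.
Since $\frac{q-2}p\cdot\frac2q=\al(1-\frac2q)$, the claim follows with
$\ve=(\al-\al^2)(1-2/q)$.
\end{proof}

\begin{thm}\label{thm:reverse}
Let $2<p<\infty$ and $2\leq q\leq p$. If the sum below is finite, then $f(s)=\sum a_nn^{-s}$
belongs to $\Hp$, and
\begin{equation*}
\Vert f\Vert_{\Hp}^q\lesssim
\sum_{n\geq1}|a_n|^q\,d_{2/p}(n)^{1-q}\,n^{q/2-1}(\log2n)^{(q-2)/p}.
\end{equation*}
The same holds with $\log2P(n)$ in place of $\log2n$. In both versions the exponent $(q-2)/p$
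is the smallest possible.
\end{thm}
\begin{proof}
It suffices to prove the version with $\log2P(n)$ for Dirichlet polynomials, since the partial
sums of a general $f$ then form a Cauchy sequence in $\Hp$. For $q=2$ this is
\eqref{eq:Llinares}, and the functions $\pp^{-s}$ show sharpness. So let $q>2$.

Put $b=p/2$, $b'=b/(b-1)$, $V_T=\sum_{S\leq T}|\Delta_S|^2$, and $V=\sum_T|\Delta_T|^2$. The
$\Delta_T$ are martingale differences, so Burkholder's square function inequality
\cite{Burkholder} gives $\Vert f-a_1\Vert_p^p\lesssim\int V^b\,dm$. We estimate this integral
by a summation by parts familiar from martingale theory (cf. \cite{Garsia}).

The functions $D_S=V_S^{b-1}-V_{S-1}^{b-1}$ are nonnegative, and $D_S$ depends only on the
$z_\pp$ with $\pp\leq x_S$. Moreover, $\sum_SD_S^{b'}\leq(\sum_SD_S)^{b'}=V^b$, and
\begin{equation*}
V^b=\sum_T\big(V_T^b-V_{T-1}^b\big)\leq b\sum_T|\Delta_T|^2V_T^{b-1}
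=b\sum_{k\geq0}\sum_{S\geq1}D_S|\Delta_{S+k}|^2.
\end{equation*}
By H\"older's inequality and Lemma~\ref{lm:conditional},
\begin{align*}
\int V^b\,dm&\leq b\sum_{k\geq0}\sum_{S\geq1}\int D_S\,\EE_S|\Delta_{S+k}|^2\,dm\\
&\lesssim\Big(\int V^b\,dm\Big)^{1/b'}\sum_{k\geq0}2^{-\ve k}\Big(\sum_TB_T^{p/q}\Big)^{1/b}.
\end{align*}
Hence $\int V^b\,dm\lesssim\sum_TB_T^{p/q}\leq(\sum_TB_T)^{p/q}$. This proves the inequality,
because $\log2P(n)\simeq2^T$ when $P(n)\in I_T$.

For sharpness it is enough to consider the version with $\log2n$ and an exponent
$0\leq\beta<(q-2)/p$. Take $f=\mathcal E_T$, which has norm $1$. Its coefficients satisfy
$|a_n|^qv_q(n)=\Pi_T^{(2-q)/p}\pi_T(n)$. Since $\beta<1$, Jensen's inequality and
\eqref{eq:mean} give
\begin{equation*}
\sum_{n\geq1}|a_n|^qv_q(n)(\log2n)^\beta\lesssim2^{T(\beta-(q-2)/p)},
\end{equation*}
and the right-hand side tends to $0$ as $T\to\infty$.
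\end{proof}

\end{document}
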